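\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PC}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\AutW}{\operatorname{Aut} W}
\newcommand{\AutS}{\operatorname{Aut}^\ast W}
\newcommand{\AutZ}{\operatorname{Aut}^0 W}
\newcommand{\AutO}{\operatorname{Aut}^1 W}
\newcommand{\InnW}{\operatorname{Inn} W}
\newcommand{\OutZ}{\operatorname{Out}^0 W}

\begin{document}
\title{On the Gutierrez--Piggott--Ruane decomposition for a graph product of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a graph product of finitely-generated abelian groups. We give a short proof of the
theorem of Gutierrez, Piggott and Ruane that $\AutS = (\InnW \rtimes \OutZ) \rtimes \AutO$.
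Their rewriting theory is replaced by one observation: $\OutZ$ fixes each vertex in a suitable
quotient of $W$. Laurence's generating theorem, which the original proof quotes, is proved here
as well. Normal forms for graph products are not used.
\end{abstract}

\section{Introduction}

Graph products, introduced by Green \cite{Green}, allow right-angled Artin groups and
right-angled Coxeter groups to be studied together. For a graph product of finitely-generated
abelian groups, Gutierrez, Piggott and Ruane \cite{GPR} decomposed a large group of automorphisms
into three factors. The purpose of this article is to derive their decomposition directly from the
defining presentation.

Let $\Gamma$ be a finite simplicial graph with vertex set $V = \{v_1, \dots, v_N\}$, let
$\m(i) \in \{2, 3, \dots\} \cup \{\infty\}$ for each $i$, and put
$$W = \langle V \mid v_i^{\m(i)} \ (\m(i) < \infty), \ \
v_j v_k v_j^{-1} v_k^{-1} \ (v_j, v_k \text{ adjacent}) \rangle.$$
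Splitting the vertex groups into cyclic factors brings any graph product of finitely-generated
abelian groups into this form. In \cite{GPR} the finite orders are prime powers, but we shall not
need this.

We identify a subset $\Omega \subseteq V$ with the full subgraph that it spans, and write
$W(\Omega)$ for the subgroup that it generates. The \emph{link} $L_i$ is the set of vertices
adjacent to $v_i$, and the \emph{star} is $S_i = L_i \cup \{v_i\}$. A \emph{maximal complete
subgroup} is a subgroup $W(\Delta)$ with $\Delta$ a maximal complete subgraph. The following
subgroups of $\AutW$ will concern us.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Group & Condition on an automorphism \\
\hline
$\AutS$ & permutes the conjugacy classes of maximal complete subgroups \\
$\AutO$ & permutes the maximal complete subgroups \\
$\AutZ$ & preserves the conjugacy class of every vertex \\
$\InnW$ & is inner \\
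\hline
\end{tabular}
\end{center}

If $K$ is a connected component of $\Gamma \setminus S_i$, then the \emph{partial conjugation}
$\chi_{iK} \in \AutZ$ sends each $v \in K$ to $v_i v v_i^{-1}$ and fixes the other vertices.
Let $\PC$ be the set of all partial conjugations.

\begin{defn}
Let $\PC^0$ consist of those $\chi_{iK} \in \PC$ for which $K$ does not contain the vertex of
least index in $\Gamma \setminus S_i$. Put $\OutZ = \langle \PC^0 \rangle \leq \AutZ$.
\end{defn}

The decomposition is the combination of Theorems 1.4 and 1.7 of \cite{GPR}. (We use the numbering
of the arXiv version throughout.)

\begin{thm}[Gutierrez--Piggott--Ruane]\label{Main}
We have $\AutS = \AutZ \rtimes \AutO$ and $\AutZ = \InnW \rtimes \OutZ$. Thus
$$\AutS = (\InnW \rtimes \OutZ) \rtimes \AutO,$$
and $\OutZ \cong \AutZ / \InnW$.
\end{thm}

Most of the work in the original proof goes into showing that $\OutZ$ meets $\InnW$ trivially.
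There, a retraction of $\AutZ$ is constructed for every subgraph by deleting letters from
conjugating words. Three lemmas check that this operation is well defined, respects the relations
and respects composition. A rewriting lemma is deduced and is then applied once for each vertex
\cite[\S 4]{GPR}. We avoid all of this by letting $\AutZ$ act on quotients of $W$, where those
checks are automatic. Put
$$\Omega_k = (S_1 \cap \dots \cap S_{k-1}) \cup \{v_k\} \qquad (\Omega_1 = V),$$
and let $\pi_k \colon W \to W(\Omega_k)$ be the retraction which kills the vertices outside
$\Omega_k$. Each element of $\PC^0$ fixes $v_k$ modulo $\ker \pi_k$ for every $k$, and no
non-trivial inner automorphism does. The argument also gives a description of $\OutZ$ which makes
no mention of generators.

\begin{thm}\label{Test}
An automorphism $\phi \in \AutZ$ lies in $\OutZ$ if and only if $\pi_k(\phi(v_k)) = v_k$ for each
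$1 \leq k \leq N$.
\end{thm}

The other substantial ingredient is the following result, which \cite{GPR} quotes from an
unpublished thesis \cite[Theorem 4.1]{LaurenceThesis}.

\begin{thm}[Laurence]\label{Generation}
The set $\PC$ generates $\AutZ$.
\end{thm}

Since Theorem \ref{Main} implies Theorem \ref{Generation}, we prove the latter too, by counting
edges in the Cayley graph. The only outside result used in the proofs of the three theorems is the
existence of the Bass--Serre tree of an amalgam.

We record what is owed to earlier work. The first splitting in Theorem \ref{Main} is due to Tits
\cite{Tits} for right-angled Coxeter groups. Our proof of it condenses the argument of
\cite[\S 3]{GPR}, using the point of view of Tits described in \cite[Remark 3.6]{GPR}. Gutierrez
and Kaul \cite{GK} obtained the second splitting for certain right-angled Coxeter groups. In
general we know of no earlier proof other than that of \cite{GPR}, from which we keep the idea of
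intersecting the stars in order. Theorem \ref{Generation} was proved for right-angled Artin groups
in \cite{Laurence} and for right-angled Coxeter groups in \cite{Muhlherr}. Genevois and Martin
\cite{GM} extended it to arbitrary vertex groups using quasi-median graphs, and their theorem is
the input for recent work on infinite graphs \cite{PR}. Our strategy for Theorem \ref{Generation},
which is to shorten conjugators as in Nielsen reduction and then play ping-pong, is not new and is
closest to that of \cite{GM}. The saving is that Lemma \ref{Counting} takes the place of the normal
form theorem and the geometry of hyperplanes. The count in that lemma is modeled on the classical
parity count for reflections in a Coxeter group \cite[Ch.~IV, \S 1]{Bourbaki}.

In \S\ref{Prelim} we compute the centralizer of a vertex. The retraction onto $\AutO$ is
constructed in \S\ref{RetractionSection}. We prove Theorem \ref{Generation} in
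\S\ref{GenerationSection}, and Theorems \ref{Main} and \ref{Test} in \S\ref{ComplementSection}.
Appendix \ref{ExampleSection} contains an example.

\section{Preliminaries}\label{Prelim}

This section collects the standard facts about $W$ that we need, with proofs.

The abelianization of $W$ is $\Z_{\m(1)} \times \dots \times \Z_{\m(N)}$, where $\Z_\infty = \Z$.
Hence $v_i$ has order $\m(i)$, distinct vertices are not conjugate, and $v_i$ is conjugate into
$W(\Omega)$ only if $v_i \in \Omega$.

Killing the vertices outside $\Omega$ turns the presentation of $W$ into that of the graph product
over $\Omega$, and the natural map from this graph product to $W$ is a section of the quotient map.
So $W(\Omega)$ is the graph product over $\Omega$, and there is a retraction
$p_\Omega \colon W \to W(\Omega)$ whose kernel is the normal closure of $V \setminus \Omega$.
From $p_\Omega p_\Theta = p_{\Omega \cap \Theta}$ we get
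\begin{equation}\label{Intersection}
W(\Omega) \cap W(\Theta) = W(\Omega \cap \Theta).
\end{equation}

Recall that an amalgam $A \ast_C B$ acts on a tree in such a way that $A$ is the stabilizer of a
vertex and every edge stabilizer is conjugate to $C$ \cite[\S I.4.1]{Serre}.

\begin{lem}\label{Centralizer}
The centralizer of $v_i$ is $W(S_i)$. In particular, $v_j$ commutes with $v_i$ if and only if
$v_j \in S_i$.
\end{lem}

\begin{proof}
Comparing presentations gives $W = W(S_i) \ast_{W(L_i)} W(V \setminus \{v_i\})$. In the associated
tree, $v_i$ fixes a vertex $x$ with stabilizer $W(S_i)$. It fixes no edge, since it is not
conjugate into $W(L_i)$. So $x$ is its only fixed vertex, and every element commuting with $v_i$
fixes $x$. Conversely, $W(S_i)$ centralizes $v_i$ by the defining relations.
\end{proof}

\section{A retraction of $\AutS$}\label{RetractionSection}

Here we split off the factor $\AutO$ by means of the action of $\AutS$ on conjugacy classes.

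\begin{prop}\label{Retraction}
There is a retraction homomorphism $r \colon \AutS \to \AutO$ with kernel $\AutS \cap \AutZ$.
This kernel contains $\PC$.
\end{prop}

\begin{proof}
Let $X$ be the union of the maximal complete subgroups. Each $x \in X$ equals
$v_1^{a_1} \cdots v_N^{a_N}$, where $(a_1, \dots, a_N)$ is its image in the abelianization, so
distinct elements of $X$ are not conjugate. Hence $\AutS$ acts on $X$, with $\gamma \cdot x$ the
unique element of $X$ conjugate to $\gamma(x)$.

Let $\Delta$ and $\Theta$ be maximal complete subgraphs with
$\gamma(W(\Delta)) = w W(\Theta) w^{-1}$. On $W(\Delta)$ we have
$\gamma \cdot x = w^{-1} \gamma(x) w$, which is an isomorphism onto $W(\Theta)$. Every defining
relator is a word in the vertices of some such $\Delta$. So $v \mapsto \gamma \cdot v$ extends to
an endomorphism $r(\gamma)$ of $W$, and $r(\gamma)(x) = \gamma \cdot x$ for all $x \in X$. Since
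$X$ generates $W$, we have $r(\gamma\delta) = r(\gamma) r(\delta)$, and $r(\gamma) = \gamma$ when
$\gamma \in \AutO$. Thus each $r(\gamma)$ is invertible and $r$ is a retraction onto $\AutO$.
By construction, $r(\gamma)$ is the identity exactly when $\gamma \in \AutZ$.

Finally, let $\chi_{iK} \in \PC$. A complete subgraph $\Delta$ either misses $K$ or lies in
$K \cup S_i$. Accordingly, $\chi_{iK}$ restricts on $W(\Delta)$ to the identity or to conjugation
by $v_i$. Hence $\chi_{iK} \in \AutS$.
\end{proof}

\section{The group $\AutZ$}

We first show that $\PC$ generates $\AutZ$, and then that $\OutZ$ is a complement to $\InnW$.
A reader who grants Laurence's theorem, as is done in \cite{GPR}, may go directly to
\S\ref{ComplementSection}.

\subsection{Generation by partial conjugations}\label{GenerationSection}

The Cayley graph of $W$ has a directed edge from $g$ to $gv$ for each $g \in W$ and $v \in V$.
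We give this edge the \emph{label} $t = gvg^{-1}$ and call it a \emph{$t$-edge}; it runs from $g$
to $tg$. Paths may traverse edges in either direction, and $|g|$ is the distance from $1$ to $g$.
Let $T$ be the set of conjugates of vertices.

\begin{defn}
Let $t = w v_i w^{-1} \in T$. For $g \in W$, let $c_t(g) \in \Z_{\m(i)}$ be the number of
$t$-edges on a path from $1$ to $g$, an edge traversed backwards counting as $-1$. Put
$$M_t = \{g \in W \mid g v_i g^{-1} = t\}.$$
\end{defn}

The value $c_t(g)$ does not depend on the path, because every loop which spells a defining relator
contributes zero. Indeed, the $\m(j)$ edges of a loop spelling $v_j^{\m(j)}$ share one label, which
can be $t$ only if $j = i$; and opposite edges of a commutator square have the same label and are
traversed in opposite directions. By Lemma \ref{Centralizer} we have $M_t = wW(S_i)$. Both ends of
every $t$-edge lie in $M_t$.

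\begin{lem}\label{Counting}
Let $s, t \in T$ and $g \in W$.
\begin{enumerate}
\item[(a)] If $c_t(g) = k \neq 0$, then $|t^{-k} g| < |g|$.
\item[(b)] We have $c_t(tg) = c_t(g) + 1$. If $s \neq t$ and $st = ts$, then $c_t(sg) = c_t(g)$.
\item[(c)] If $st \neq ts$, then $c_t$ is constant on $M_s$. If $st = ts$, then
$M_s \cap M_t \neq \emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $x \mapsto t^{-c_t(x)} x$ fixes $1$, collapses each $t$-edge to a point and carries
every other edge to an edge. Apply it to a shortest path from $1$ to $g$, which must contain a
$t$-edge.

(b) Suppose that $st = ts$, allowing $s = t$. Left multiplication by $s$ is an automorphism of the
directed Cayley graph which permutes the $t$-edges. So $c_t(sx) - c_t(x)$ takes the same value at
the two ends of any edge, and is therefore independent of $x$. Evaluate it at a point $x \in M_s$,
where an $s$-edge runs from $x$ to $sx$.

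(c) Write $s = u v_j u^{-1}$. Any two points of $M_s = uW(S_j)$ are joined by a path in $M_s$ whose
labels lie in $uW(S_j)u^{-1}$, and so commute with $s$. If $st \neq ts$, such a path has no
$t$-edge. If $st = ts$ and $x \in M_s$, then $tx \in M_s$. By (b), a path in $M_s$ from $x$ to $tx$
has a $t$-edge, and the ends of this edge lie in $M_s \cap M_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Generation}]
Fix a left coset of $\langle \PC \rangle$ in $\AutZ$. Choose $\phi$ in this coset, and elements
$w_j$ with $\phi(v_j) = w_j v_j w_j^{-1}$, so that $|w_1| + \dots + |w_N|$ is as small as possible.
We show that $\phi$ is the identity. Write $t_j = \phi(v_j)$, $c_j = c_{t_j}$ and $M_j = M_{t_j}$,
so that $w_j \in M_j$. The $t_j$ are distinct, they generate $W$, and $t_j$ commutes with $t_i$
exactly when $v_j \in S_i$.

\medskip
\noindent\emph{Step 1. If $v_j \notin S_i$, then $c_i$ vanishes on $M_j$.}

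Let $K$ be the component of $\Gamma \setminus S_i$ containing $v_j$. By Lemma \ref{Counting}(c),
$c_i$ is constant on $M_\ell$ for each $v_\ell \in K$, and the sets $M_\ell$ belonging to adjacent
vertices intersect. So $c_i$ takes a single value $k$ on all of these sets. Passing from $\phi$ to
$\phi \circ \chi_{iK}^{-k}$ replaces $w_\ell$ by $t_i^{-k} w_\ell$ for $v_\ell \in K$, and leaves
the other conjugators unchanged. By Lemma \ref{Counting}(a) and minimality, $k = 0$.

\medskip
\noindent\emph{Step 2. If $v_j \notin S_i$ and $g \in W$, then $c_i(g) = 0$ or $c_j(g) = 0$.}

Suppose that both are non-zero. Follow a path from $g$ to $1$, stopping just before the first edge
labeled $t_i$ or $t_j$. By symmetry we may assume that the label is $t_j$. We have then reached a
point of $M_j$ without changing the value of $c_i$, contrary to Step 1.

\medskip
\noindent\emph{Step 3. If $1 \neq g = t_{i_1}^{a_1} \cdots t_{i_n}^{a_n}$ with $n$ minimal, then
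$c_{i_1}(g) \neq 0$.}

We use induction on $n$. Put $i = i_1$, let $p \geq 1$ be maximal such that
$v_{i_2}, \dots, v_{i_p} \in L_i$, and let $h = t_{i_{p+1}}^{a_{p+1}} \cdots t_{i_n}^{a_n}$.
We claim that $c_i(h) = 0$. This is clear if $p = n$, for then $h = 1$. If $p < n$, then
$i_{p+1} \neq i$, since otherwise two factors of $g$ could be merged. So
$v_{i_{p+1}} \notin S_i$. The expression for $h$ is minimal, so $c_{i_{p+1}}(h) \neq 0$ by
induction, and Step 2 proves the claim. Now Lemma \ref{Counting}(b) gives
$c_i(g) = a_1 + c_i(h) = a_1$, which is non-zero in $\Z_{\m(i)}$ because $t_i^{a_1} \neq 1$.

\medskip
By Step 3, for each $j$ there is an $i$ with $c_i(v_j) \neq 0$. But $1$ is joined to $v_j$ by a
single edge with label $v_j$, so $t_i = v_j$. Distinct vertices are not conjugate, so $i = j$ and
$\phi(v_j) = v_j$.
\end{proof}

\subsection{A complement to $\InnW$}\label{ComplementSection}

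With $\Omega_k$ and $\pi_k$ as in the Introduction, put
$$H = \{\phi \in \AutZ \mid \pi_k(\phi(v_k)) = v_k \text{ for each } 1 \leq k \leq N\}.$$

\begin{lem}\label{Complement}
The set $H$ is a subgroup which contains $\PC^0$ and meets $\InnW$ trivially.
\end{lem}

\begin{proof}
The kernel of $\pi_k$ is the normal closure of a set of vertices, so $\AutZ$ acts on
$W / \ker \pi_k$. Thus $H$ is a subgroup, being the intersection of the stabilizers of the cosets
$v_k \ker \pi_k$.

Suppose that $\chi_{iK} \in \PC^0$ moves $v_k$. Then $v_k \in K$, so $i \neq k$ and, by the
definition of $\PC^0$, some $v_j$ with $j < k$ lies outside $S_i$. Hence $v_i \notin S_j$, so
$\pi_k(v_i) = 1$ and $\pi_k(v_i v_k v_i^{-1}) = v_k$. This shows that $\PC^0 \subseteq H$.

Suppose that $w \in W$ is not central, and let $k$ be least such that $w$ does not commute with
$v_k$. By Lemma \ref{Centralizer} and (\ref{Intersection}), $w \in W(\Omega_k)$. So
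$\pi_k(w v_k w^{-1}) = w v_k w^{-1} \neq v_k$, and conjugation by $w$ does not lie in $H$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Test}]
By Theorem \ref{Generation}, the kernel in Proposition \ref{Retraction} is all of $\AutZ$.
Hence $\AutS = \AutZ \rtimes \AutO$.

For fixed $i$, the product of the $\chi_{iK}$ over all components $K$ is conjugation by $v_i$, and
at most one factor lies outside $\PC^0$. So the subgroup $\InnW \cdot \OutZ$ contains $\PC$, and
therefore equals $\AutZ$. By Lemma \ref{Complement}, $\OutZ \leq H$ and $H \cap \InnW$ is trivial.
It follows that $\AutZ = \InnW \rtimes \OutZ$, and that
$H = (H \cap \InnW) \cdot \OutZ = \OutZ$.
\end{proof}

\begin{rem}
The arXiv version of \cite[Theorem 1.7]{GPR} lists, as a further consequence, an isomorphism
between $\langle \PC^0, \AutO \rangle$ and $\AutS / \InnW$. We have omitted this clause because it
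needs an additional hypothesis, such as the compatibility condition of \cite[\S 8]{GPR}. For
$W = \Z_2 \ast \Z_2 \ast \Z_2$, the permutations of $V$ act transitively on $\PC$ by conjugation,
so $\langle \PC^0, \AutO \rangle = \AutS = \AutW$. This group contains a copy of $\Z^2$, generated
by conjugation by $v_1 v_2$ and the automorphism which conjugates only $v_3$ by $v_1 v_2$. The
quotient $\AutW / \InnW$ is well known to be $\mathrm{PGL}_2(\Z)$, which is virtually free.
\end{rem}

\appendix
\section{An example}\label{ExampleSection}

We illustrate Lemma \ref{Complement} for the tree with edges $v_1v_2$, $v_2v_3$, $v_2v_4$ and
$v_4v_5$. Here
$$\PC^0 = \{\chi_{1\{v_4, v_5\}}, \ \chi_{3\{v_4, v_5\}}, \ \chi_{4\{v_3\}}\},$$
and the sets $\Omega_1, \dots, \Omega_5$ are
$$V, \quad \{v_1, v_2\}, \quad \{v_1, v_2, v_3\}, \quad \{v_2, v_4\}, \quad \{v_2, v_5\}.$$
The first vertex which does not commute with $v_2$ is $v_5$, and conjugation by $v_2$ still moves
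$v_5$ in the quotient $W(\Omega_5) = \langle v_2 \rangle \ast \langle v_5 \rangle$. Two elements of
$\PC^0$ move $v_5$ in $W$, but they conjugate it by $v_1$ and $v_3$, both of which $\pi_5$ kills.
So conjugation by $v_2$ does not lie in $\OutZ$.

\end{document}
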